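\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A cup-length estimate for flat translated chains]{A cup-length estimate for flat translated chains\\
of contactomorphisms of $\R^{2n+1}$ and $\R^{2n}\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of the theorem of Mazzucchelli and Sandon
on the multiplicity and growth of periodic flat translated chains
of compactly supported contactomorphisms of $\R^{2n+1}$ and $\R^{2n}\times S^1$.
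The chains of a given period are detected by one explicit Legendrian submanifold
of the $1$-jet bundle of the product of a sphere and a torus,
and the cup-length of the torus gives a lower bound that is linear in the period.
In particular, linear growth holds without any non-negativity assumption.
\end{abstract}

\maketitle

\section{Introduction}

Identify $\R^{2n}$ with $\mathbb{C}^n$, where $n\geq1$,
and write $\langle\cdot\,,\cdot\rangle$ for the Euclidean scalar product.
Let $M$ be either $\R^{2n+1}$ or $\R^{2n}\times S^1$, where $S^1=\R/\Z$,
with coordinates $(z,\theta)$ and standard contact form
\[
\alpha_0=d\theta+\tfrac12\,\langle iz,dz\rangle \,.
\]
Viterbo \cite{Vit92} proved that a compactly supported Hamiltonian diffeomorphism
of $\R^{2n}$ other than the identity has infinitely many periodic points
in the interior of its support,
with at least linear growth in the non-negative case.
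His spectral selectors were carried over to $M$
by Bhupal \cite{Bhu01} and Sandon \cite{San11},
and a first contact version of his result,
for iterated translated points, appeared in \cite{San12}.
Building on the translated chains of Fraser, Sandon and Zhang \cite{FSZ23},
Mazzucchelli and Sandon \cite{MS26} then obtained a complete analogue.
We begin with the definitions needed to state it.

Let $\bm{\phi}=(\phi_0,\dots,\phi_{k-1})$ be a sequence of contactomorphisms of $M$
that are compactly supported and contact isotopic to the identity.
As usual, the isotopies are understood to be compactly supported.
We extend the sequence by $\phi_{j+k}=\phi_j$, and write
\[
\phi_j(z,\theta)=\big(Z_j(z,\theta)\,,\,\theta+t_j(z,\theta)\big)\,,
\qquad \phi_j^{\ast}\alpha_0=e^{g_j}\alpha_0\,,
\]
where $t_j:M\to\R$ is smooth and compactly supported.
For $M=\R^{2n}\times S^1$ the function $t_j$ is obtained
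by lifting the isotopy to $\R^{2n+1}$.
The Reeb flow of $\alpha_0$ translates the coordinate $\theta$.
Hence a \emph{periodic flat translated chain of period $m$} of $\bm{\phi}$
in the sense of \cite{MS26}, called simply a \emph{chain} below,
is a tuple $\bm{p}=(p_j)_{j\in\Z_{mk}}$ of points $p_j=(z_j,\theta_j)$ with
\begin{equation}\label{eq: chain}
z_{j+1}=Z_j(p_j)\quad\text{and}\quad g_j(p_j)=0\qquad\text{for all } j\in\Z_{mk}\,.
\end{equation}
Its \emph{action} is $\mathcal{A}(\bm{p})=\sum_{j}t_j(p_j)$.
We call $\bm{p}$ \emph{interior} if $p_j$ lies in the interior
of the support of $\phi_j$ for some $j$, and \emph{exterior} otherwise.
Two chains are \emph{geometrically distinct} if they are inequivalent
for the relation generated by iteration $\bm{p}\mapsto(\bm{p},\dots,\bm{p})$
and by the cyclic shift of the indices by $k$.
Let $N(\bm{\phi},m)$ be the number, possibly infinite,
of geometrically distinct interior chains of period at most $m$.
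Finally, $\bm{\phi}$ is \emph{non-trivial} if some $\phi_j$ is not the identity,
and \emph{non-negative} if every $\phi_j$ is generated by a non-negative Hamiltonian.

\begin{thm}[Periodic flat translated chains \cite{MS26}]\label{thm: MS}
If $\bm{\phi}$ is non-trivial,
then it has infinitely many geometrically distinct interior chains.
If in addition $\bm{\phi}$ is non-negative,
then $\limsup_{m\to\infty}N(\bm{\phi},m)/m>0$.
\end{thm}

To define the action, \cite{MS26} uses lifts of the $\phi_j$'s to $\R^{2n+1}$
that are the identity over the complements of the supports.
In our notation, this amounts to the condition
\begin{equation}\label{eq: star}
t_j=0 \ \text{ outside the support of }\phi_j\,,\ \text{ for all } j\,.\tag{$\ast$}
\end{equation}
This always holds for $\R^{2n+1}$.
For $\R^{2n}\times S^1$, with the support defined as the closure
of the set of non-fixed points, $t_j$ may instead be a non-zero integer
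on a bounded component of the complement (Remark~\ref{rmk: example}).
We treat that case too.

\begin{thm}[Linear lower bound]\label{thm: main}
Let $\bm{\phi}$ be a non-trivial sequence of length $k$.
\begin{enumerate}
\item[(a)] If \eqref{eq: star} holds, then for every $m$ there are at least $km$
geometrically distinct interior chains of period $m$.
\item[(b)] In general, there is a constant $C$ such that for every $m$
there are at least $m-C$ geometrically distinct interior chains of period $m$.
\end{enumerate}
In particular, $\liminf_{m\to\infty}N(\bm{\phi},m)/m\geq1$.
\end{thm}

Both assertions of Theorem~\ref{thm: MS} follow at once,
and the second one no longer needs non-negativity.

The proof in \cite{MS26} follows Viterbo's.
It selects one action in each period and compares these actions as the period varies.
This requires a composition formula for special generating functions,
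the Viterbo--Th\'eret uniqueness theorem,
monotonicity and stabilization of the selectors,
and a comparison with the symplectic selectors.
We use none of these, because we never compare different periods.
Our only inputs are the existence theorem for generating functions
of Chaperon and Chekanov and classical Lusternik--Schnirelmann theory.
Within a single period, chains are told apart as follows.

\begin{lemma}[Periodicity]\label{lemma: periodicity}
An equivalence class contains at most $m$ chains of period $m$,
and these all have the same action.
\end{lemma}

\begin{proof}
View a chain as a periodic sequence indexed by $\Z$.
Iteration leaves this sequence unchanged, and a cyclic shift translates it by $k$.
So equivalent chains of period $m$ differ by one of the $m$ cyclic shifts,
which preserve the action.
\end{proof}

The idea of the proof is the following.
The chains of period $m$ correspond to critical points of a function quadratic at infinity
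over $S^{2n}\times\T^{mk}$, whose cup-length grows linearly with $m$.
The degenerate critical set at level zero
could a priori absorb all the Lusternik--Schnirelmann inequalities.
However, if there are only finitely many interior chains of period $m$,
then some point of $S^{2n}\times S^1$ is not the initial point of any of the chains of that period.
Multiplying by the top class of $S^{2n}\times S^1$
then strictly increases every spectral selector, and so moves it past level zero.

Functions over $S^{2n}\times\T^{mk}$ detecting chains already appear in \cite{MS26},
where only the unit and the top class are used.
Our use of the top class of $S^{2n}\times S^1$ is a variant
of the non-degeneracy arguments of \cite{Vit92,MS26}.
The cohomology of a torus also underlies recent work of Gironella and Zhang \cite{GZ26}.
Using quilted Floer theory, they obtain exponential lower bounds
for \emph{non-degenerate} flat translated chains
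on certain contact manifolds with regular Reeb flow.

\begin{rmk}
For sequences that are not dynamically trivial in the sense of \cite{MS26},
the proof given there also yields infinitely many values of the ratio
of action to period, and thus recovers Viterbo's result on periodic points.
This is not part of Theorem~\ref{thm: MS}, and we do not reprove it.
\end{rmk}

Section~\ref{sec: gfqi} recalls the existence theorem for generating functions,
and Section~\ref{sec: detecting} applies it to a Legendrian submanifold detecting chains.
Section~\ref{sec: selectors} contains the counting argument,
and Section~\ref{sec: proof} the proof of Theorem~\ref{thm: main}.

\section{Generating functions quadratic at infinity}\label{sec: gfqi}

Let $B$ be a closed connected manifold,
and equip $J^1B=T^{\ast}B\times\R$ with the contact form $dw-\lambda_{\mathrm{can}}$.
A smooth function $F(b,\zeta)$ on $B\times\R^D$ is \emph{quadratic at infinity}
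if $\partial_\zeta(F-Q)$ is bounded for some non-degenerate quadratic form $Q(\zeta)$.

\begin{thm}[Existence \cite{Cha95,Che96}]\label{thm: existence}
Let $\Lambda\subset J^1B$ be joined to the zero section
by a smooth path of Legendrian embeddings of $B$.
Then there is a function $F$ quadratic at infinity such that
\[
\Lambda=\big\{\,\big(b,\partial_bF(b,\zeta),F(b,\zeta)\big)
\;\big|\;\partial_\zeta F(b,\zeta)=0\,\big\}\,.
\]
\end{thm}

For $a\in\R$ we denote by $X_a\subset B$ the projection
of the set of critical points of $F$ of critical value $a$.
In the situation of the theorem, $X_a=\{\,b\mid(b,0,a)\in\Lambda\,\}$.

\section{Functions quadratic at infinity detecting flat translated chains}\label{sec: detecting}

In this section $M=\R^{2n}\times S^1$.
Fix $R>0$ such that each $\phi_j$ is joined to the identity
by a contact isotopy supported in $\{|z|<R\}$.
Fix a period $m$, and set
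\[
K=mk\,,\qquad B=S^{2n}\times\T^K\,,\qquad S^{2n}=\R^{2n}\cup\{\infty\}\,.
\]
Given $(z,\bm{\tau})=(z,\tau_0,\dots,\tau_{K-1})\in\R^{2n}\times\T^K$,
put $z_0=z$ and $s_0=0$, and define for $0\leq j<K$
\begin{equation}\label{eq: recursion}
p_j=(z_j,\tau_j+s_j)\,,\qquad z_{j+1}=Z_j(p_j)\,,\qquad s_{j+1}=s_j+t_j(p_j)\,.
\end{equation}
Every chain $\bm{p}$ of period $m$ arises in this way
from exactly one point $b(\bm{p})\in\R^{2n}\times\T^K$,
namely $z=z_0$ and $\tau_j=\theta_j-\sum_{l<j}t_l(p_l)$.
Note that the components $(z,\tau_0)$ of $b(\bm{p})$ form the initial point $p_0$.

\begin{prop}\label{prop: detecting}
There is a function $F$ quadratic at infinity over $B$ such that,
for every $a\in\R$, the set $X_a$ consists of the points $b(\bm{p})$
for all chains $\bm{p}$ of period $m$ and action $a$,
together with $\{\infty\}\times\T^K$ if $a=0$.
\end{prop}

\begin{proof}
All quantities below are functions or forms on $\R^{2n}\times\T^K$.
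Set
\[
\beta_j=ds_j+\tfrac12\langle iz_j,dz_j\rangle\,,\qquad
G_j=\sum_{l=j}^{K-1}g_l(p_l)\,,\qquad
\eta_j=e^{G_j}-e^{G_{j+1}}\,,
\]
with $G_K=0$.
Since $\phi_j(p_j)=(z_{j+1},\tau_j+s_{j+1})$,
the identity $\phi_j^{\ast}\alpha_0=e^{g_j}\alpha_0$ gives
\[
d\tau_j+\beta_{j+1}=e^{g_j(p_j)}\,(d\tau_j+\beta_j)\,,
\quad\text{that is,}\quad
e^{G_{j+1}}\beta_{j+1}-e^{G_j}\beta_j=\eta_j\,d\tau_j\,.
\]
Put $z_-=e^{G_0/2}z$ and $z_+=z_K$.
As $\langle iz,z\rangle=0$, we have $e^{G_0}\beta_0=\frac12\langle iz_-,dz_-\rangle$.
Summing over $j$ we obtain
\begin{equation}\label{eq: telescoping}
ds_K+\tfrac12\langle iz_+,dz_+\rangle-\tfrac12\langle iz_-,dz_-\rangle
=\sum_{j=0}^{K-1}\eta_j\,d\tau_j\,.
\end{equation}
Now let
\[
q=\frac{z_-+z_+}{2}\,,\qquad \sigma=i\,(z_--z_+)\,,\qquad
w=s_K+\tfrac12\langle iz_-,z_+\rangle\,.
\]
Expanding, we find
$2\langle\sigma,dq\rangle=\langle iz_-,dz_-\rangle-\langle iz_+,dz_+\rangle+d\langle iz_-,z_+\rangle$.
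So \eqref{eq: telescoping} says that $dw=\langle\sigma,dq\rangle+\sum_j\eta_j\,d\tau_j$.
In other words, the map
\[
\Gamma:\R^{2n}\times\T^K\to J^1(\R^{2n}\times\T^K)\,,\qquad
\Gamma(z,\bm{\tau})=(q,\bm{\tau}\,;\,\sigma,\bm{\eta}\,;\,w)
\]
pulls back the contact form to zero.
It is an injective immersion,
because $\bm{\tau}$ is one of its components
and $z=(1+\sum_j\eta_j)^{-1/2}\,(q-\frac i2\sigma)$.
For $|z|\geq R$ we have $\Gamma(z,\bm{\tau})=(z,\bm{\tau};0,0;0)$.
Hence $\Gamma$ extends by the zero section to a Legendrian embedding $B\to J^1B$,
whose image we call $\Lambda$.
The same construction applied to the isotopies from $\id$ to the $\phi_j$'s
joins the zero section to $\Lambda$ through Legendrian embeddings.
Let $F$ be given by Theorem~\ref{thm: existence}.

We have $\bm{\eta}=0$ if and only if $g_j(p_j)=0$ for all $j$.
In that case $z_-=z_0$, so $\sigma=0$ if and only if $z_K=z_0$.
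Thus $(\sigma,\bm{\eta})=0$ exactly when \eqref{eq: recursion} defines a chain $\bm{p}$,
and then $(q,\bm{\tau})=b(\bm{p})$ and $w=s_K=\mathcal{A}(\bm{p})$.
The remaining points of $\Lambda$ form the zero section over $\{\infty\}\times\T^K$.
\end{proof}

\begin{rmk}
Up to sign conventions, for $K=1$ the map $\Gamma$ is the Legendrian graph
of \cite{Bhu01,San11}, in the form used in \cite{FSZ23,MS26}.
In general it is a Legendrian suspension (see for instance \cite{CN13})
of the graphs of the compositions of conjugates of the $\phi_j$'s by the Reeb flow.
\end{rmk}

\section{Spectral selectors}\label{sec: selectors}

We use cohomology with coefficients in $\Z_2$.
A class in $H^{\ast}(B)$ \emph{vanishes near} a subset of $B$
if it restricts to zero on some open neighbourhood of that subset.
If a class vanishes near each of finitely many disjoint compact sets,
then it vanishes near their union.
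In particular, classes of positive degree vanish near finite sets.

Let $F$ be quadratic at infinity on $E=B\times\R^D$, with $B$ closed and connected.
Write $E^a=\{F<a\}$, and $E^{-\infty}=E^a$ for very negative $a$.
The Thom isomorphism $T:H^{\ast}(B)\to H^{\ast+\ind Q}(E,E^{-\infty})$
is $H^{\ast}(B)$-linear.
For non-zero $u\in H^{\ast}(B)$ one sets
\[
c(u)=c(u,F)=\inf\big\{\,a \;\big|\; Tu\neq0 \text{ in } H^{\ast}(E^a,E^{-\infty})\,\big\}\,.
\]
We call these numbers the \emph{spectral values} of $F$.
The following facts are classical;
see \cite[Section~2]{Vit92}, or the notes \cite[Section~3.1]{BM26}.

\begin{prop}\label{prop: selectors}
The spectral values have the following properties.
\begin{enumerate}
\item[(i)] \emph{Spectrality:} $c(u)$ is a critical value of $F$.
\item[(ii)] \emph{Continuity:} $|c(u,F+f)-c(u,F)|\leq\max|f|$
for every smooth $f:B\to\R$.
\item[(iii)] \emph{Lusternik--Schnirelmann inequality:}
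if $uv\neq0$ then $c(u)\leq c(uv)$,
and the inequality is strict if $v$ vanishes near $X_{c(u)}$.
\end{enumerate}
\end{prop}

We recall the reason for the strict inequality.
Let $c=c(u)$, and let $O\supset X_c$ be an open set on which $v$ vanishes.
For small $\epsilon>0$, a negative pseudo-gradient flow deforms $E^{c+\epsilon}$
into $E^{c-\epsilon}\cup(O\times\R^D)$.
The class $Tu$ vanishes on the first of these two open sets and $v$ on the second.
So their product $T(uv)$ vanishes on the union, and $c(uv)\geq c+\epsilon$.

The next lemma is the usual cup-length count,
adapted to a function with one bad critical level.

\begin{lemma}[Counting]\label{lemma: counting}
Let $v,u_1,\dots,u_r\in H^{\ast}(B)$ satisfy $v\,u_1\cdots u_r\neq0$.
Suppose that $v$ vanishes near $X_a$ for every $a$,
and that each $u_i$ vanishes near $X_a$ for every spectral value $a\neq0$.
Then $F$ has at least $r+2$ distinct spectral values.
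\end{lemma}

\begin{proof}
Let $U_0=1$ and $U_i=u_1\cdots u_i$.
Let $l$ be the first index with $c(U_l)\geq0$, or $l=r$ if there is none.
We claim that
\[
c(U_0)<\dots<c(U_l)<c(vU_l)<\dots<c(vU_r)\,.
\]
Each step is an instance of Proposition~\ref{prop: selectors}\,(iii).
The first $l$ steps are strict because they start at negative values.
The next one is strict by the assumption on $v$.
If $l<r$ then $c(vU_l)>c(U_l)\geq0$,
so the remaining steps start at positive values and are strict as well.
\end{proof}

The following bound is needed only for part (b) of Theorem~\ref{thm: main}.
Its proof uses the known device of adding a function of the base;
compare \cite[Section~4]{BHS19}.

\begin{lemma}[Upper bound]\label{lemma: bound}
There is $C_0>0$, independent of $m$, such that all the spectral values
of the function $F$ constructed in Proposition~\ref{prop: detecting} lie in $[-C_0,C_0]$.
\end{lemma}

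\begin{proof}
Choose a compactly supported smooth $f:\R^{2n}\to\R$
with $|\nabla f|>2R$ on $\{|q|\leq R\}$, and regard it as a function on $B$.
A critical point of $F+f$ gives a point $\Gamma(z,\bm{\tau})$ of $\Lambda$
with $\bm{\eta}=0$ and $\sigma=-\nabla f(q)$, and its critical value is $w+f(q)$.
Since $\bm{\eta}=0$ we have $z_-=z$.
If $|z|<R$ then $|z_+|<R$, because the $\phi_j$'s preserve $\{|z|<R\}$.
This would give $|q|<R$ and $|\sigma|<2R$, contrary to the choice of $f$.
Hence $|z|\geq R$ or $z=\infty$, and so $w=0$.
Thus all critical values of $F+f$ are values of $f$.
By Proposition~\ref{prop: selectors}\,(i) and (ii) we can take $C_0=2\max|f|$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

As observed in \cite{MS26}, the case of $\R^{2n+1}$ reduces to that of $\R^{2n}\times S^1$.
The dilations $(z,\theta)\mapsto(\rho z,\rho^2\theta)$ multiply $\alpha_0$ by constants,
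so conjugating by them takes chains to chains.
We may therefore assume that the isotopies are supported in $\{|\theta|<\frac12\}$.
They then induce a sequence on $\R^{2n}\times S^1$ satisfying \eqref{eq: star}.
Taking all $\theta_j$ in $[-\frac12,\frac12)$,
geometrically distinct interior chains of the induced sequence
lift to geometrically distinct interior chains of the original one.

So let $M=\R^{2n}\times S^1$.
After a cyclic relabelling of the sequence and of its chains,
we may assume that $\phi_0\neq\id$.
Fix $m$; from now on all chains have period $m$.
By Lemma~\ref{lemma: periodicity} we may assume
that there are only finitely many interior chains,
and it suffices to bound from below the number of their actions.
Let $F$ be the function over $B=S^{2n}\times\T^K$, with $K=mk$,
given by Proposition~\ref{prop: detecting}.
Denote by $\gamma_j\in H^1(B)$ the pullback of the generator of $H^1(S^1)$ by $\tau_j$,
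and by $v$ the pullback of the top class of $S^{2n}\times S^1$ by $(z,\tau_0)$.
Then $v\,\gamma_1\cdots\gamma_{K-1}$ is the top class of $B$.

The interior of the support of $\phi_0$ is a non-empty open set,
and every chain whose initial point lies in it is interior.
It therefore contains a point $p_{\ast}$ that is not the initial point of any chain.
By Proposition~\ref{prop: detecting}, all the sets $X_a$ lie in the open set
\[
\big((S^{2n}\times S^1)\smallsetminus\{p_{\ast}\}\big)\times\T^{K-1}\,,
\]
on which $v$ vanishes.
So $v$ satisfies the assumption of Lemma~\ref{lemma: counting}.

Let $W_j$ be the complement of the interior of the support of $\phi_j$,
which is the closure of the complement of the support.
By continuity, on $W_j$ we have $\phi_j=\id$, $g_j=0$ and $t_j\in\Z$,
and moreover $t_j=0$ if \eqref{eq: star} holds.

\subsection*{Proof of (a)}
Exterior chains have action zero, so $X_a$ is finite for every $a\neq0$.
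Lemma~\ref{lemma: counting} therefore applies to $v,\gamma_1,\dots,\gamma_{K-1}$,
and gives $K+1$ distinct critical values of $F$.
At least $K=mk$ of them are non-zero, and these are actions of interior chains.
\qed

\subsection*{Proof of (b)}
Let $C=2C_0$, with $C_0$ as in Lemma~\ref{lemma: bound}.
We may assume that $m>C$.
Exterior chains may now have non-zero integer actions,
so we replace the $\gamma_j$'s by the classes
\[
u_i=\prod_{h=0}^{k-1}\big(\gamma_{ik+h}-\gamma_h\big)\,,\qquad i=1,\dots,m-1\,.
\]
Since $v\gamma_0=0$ and $\gamma_h^2=0$,
the product $v\,\gamma_1\cdots\gamma_{k-1}\,u_1\cdots u_{m-1}$ is the top class of $B$.
In particular $v\,u_1\cdots u_{m-1}\neq0$.

We claim that each $u_i$ vanishes near $X_a$ for every spectral value $a\neq0$.
For an exterior chain we have $z_j=z_0$ and $s_j\in\Z$ in \eqref{eq: recursion},
so $p_j=(z,\tau_j)$ for all $j$.
Hence $X_a$ is the disjoint union of a finite set, coming from the interior chains,
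and of the sets
\[
Y_{\bm{l}}=\big\{\,(z,\bm{\tau})\;\big|\;
(z,\tau_j)\in W_j \text{ and } t_j(z,\tau_j)=l_j \text{ for all } j\,\big\}\,,
\]
for $\bm{l}\in\Z^K$ with $\sum_jl_j=a$.
The $t_j$'s have compact support and $a\neq0$,
so these sets are compact and only finitely many are non-empty.
It is thus enough to show that $u_i$ vanishes near each $Y_{\bm{l}}$.

Since $0<|a|\leq C_0<m$, the number $a$ is not a multiple of $m$.
So there is $h\in\{0,\dots,k-1\}$ such that the integers $l_j$,
for $j$ in $J=\{h,h+k,\dots,h+(m-1)k\}$, are not all equal.
Let $O\subset B$ be the open set on which $\tau_j\neq\tau_{j'}$
for all $j,j'\in J$ with $l_j\neq l_{j'}$.
It contains $Y_{\bm{l}}$, because $t_j$ and $t_{j'}$ are the same function for $j,j'\in J$.
For each such pair the map $\tau_j-\tau_{j'}:O\to S^1$ omits a point,
so $\gamma_j=\gamma_{j'}$ on $O$.
If instead $j,j'\in J$ have $l_j=l_{j'}$,
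we reach the same conclusion by comparing both with an index $j''\in J$ with $l_{j''}\neq l_j$.
Thus the factor $\gamma_{ik+h}-\gamma_h$ of $u_i$ vanishes on $O$,
which proves the claim.

Lemma~\ref{lemma: counting} now gives $m+1$ distinct spectral values, all in $[-C_0,C_0]$.
At most $2C_0+1$ of them are integers.
The others, at least $m-C$ in number, are actions of interior chains.
\qed

\begin{rmk}\label{rmk: example}
The constant in (b) cannot be omitted.
Let $H=\chi(\pi|z|^2)$, where $\chi=1$ on $[0,1]$, $\chi=0$ on $[L,\infty)$
and $-\epsilon<\chi'<0$ on $(1,L)$.
Let $\phi$ be the time-$1$ map of the contact flow of $H$ on $\R^{2n}\times S^1$.
On $\{\pi|z|^2\leq1\}$ we have $\phi=\id$ and $t=1$, so \eqref{eq: star} fails.
In the interior of the support, $\phi$ rotates $z$
by an angle $2\pi|\chi'|\in(0,2\pi\epsilon)$.
Hence $N(\phi,m)=0$ for $m\leq1/\epsilon$.
\end{rmk}

\begin{rmk}
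Since Theorem~\ref{thm: main} counts chains in each period separately,
it also gives
\[
\limsup_{m\to\infty}\,\frac{N(\bm{\phi},m)}{m^2}\geq\frac{3}{\pi^2}\,.
\]
Indeed, let $P(d)$ be the number of classes of interior chains of minimal period $d$.
Then $\sum_{d\mid m}P(d)\geq m-C$, and summing over $m\leq L$ gives
$\sum_{l=1}^{L}N(\bm{\phi},\lfloor L/l\rfloor)\geq L^2/2-CL$.
If $N(\bm{\phi},m)\leq\delta m^2$ for all large $m$,
the left-hand side is at most $\delta\frac{\pi^2}{6}L^2+O(L)$,
so $\delta\geq3/\pi^2$.
\end{rmk}

\begin{thebibliography}{BHS19}

\bibitem[BM26]{BM26}
O.~Bernardi and F.~Morabito,
\emph{The completion of the set of Lagrangians and applications to dynamics
-- Based on lectures by C.~Viterbo},
arXiv:2603.09396.

\bibitem[Bhu01]{Bhu01}
M.~Bhupal,
\emph{A partial order on the group of contactomorphisms of $\R^{2n+1}$ via generating functions},
Turkish J. Math. \textbf{25} (2001), 125--135.

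\bibitem[BHS19]{BHS19}
L.~Buhovsky, V.~Humili\`ere and S.~Seyfaddini,
\emph{An Arnold-type principle for non-smooth objects},
arXiv:1909.07081.

\bibitem[Cha95]{Cha95}
M.~Chaperon,
\emph{On generating families},
The Floer memorial volume, Progr. Math. \textbf{133}, Birkh\"auser, 1995, 283--296.

\bibitem[Che96]{Che96}
Yu.~V.~Chekanov,
\emph{Critical points of quasi-functions and generating families of Legendrian manifolds},
Funct. Anal. Appl. \textbf{30} (1996), 118--128.

\bibitem[CN13]{CN13}
V.~Chernov and S.~Nemirovski,
\emph{Universal orderability of Legendrian isotopy classes},
arXiv:1307.5694.

\bibitem[FSZ23]{FSZ23}
M.~Fraser, S.~Sandon and B.~Zhang,
\emph{Contact non-squeezing at large scale via generating functions},
arXiv:2310.11993.

\bibitem[GZ26]{GZ26}
F.~Gironella and S.~Zhang,
\emph{On leafwise intersections of regular coisotropic submanifolds},
arXiv:2612.33412.

\bibitem[MS26]{MS26}
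M.~Mazzucchelli and S.~Sandon,
\emph{On flat translated chains of contactomorphisms of $\R^{2n+1}$ and $\R^{2n}\times S^1$},
arXiv:2607.11757.

\bibitem[San11]{San11}
S.~Sandon,
\emph{Contact homology, capacity and non-squeezing in $\R^{2n}\times S^1$ via generating functions},
Ann. Inst. Fourier \textbf{61} (2011), 145--185.

\bibitem[San12]{San12}
S.~Sandon,
\emph{On iterated translated points for contactomorphisms of $\R^{2n+1}$ and $\R^{2n}\times S^1$},
Internat. J. Math. \textbf{23} (2012); arXiv:1102.4202.

\bibitem[Vit92]{Vit92}
C.~Viterbo,
\emph{Symplectic topology as the geometry of generating functions},
Math. Ann. \textbf{292} (1992), 685--710.

\end{thebibliography}

\end{document}
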